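\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Sharp Lipschitz truncation]{The optimal power in sharp Lipschitz truncation, with an application to one-sided Korn-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M\"uller, a Sobolev map $u:\R^d\to\R^m$ with $(|Du|-1)_+$ small in $L^1$ agrees with a $(1+\eps)$-Lipschitz map outside a small set. The known bound for this set is of order $\eps^{-(d+1)}\int(|Du|-1)_+$. We prove that $\eps^{-1}\log(2/\eps)\int(|Du|-1)_+$ suffices in all dimensions, with a constant independent of $m$. The power of $\eps$ is optimal, and the estimate fails for general normed targets. For large $p$, we remove the logarithm from the $L^p$ version by proving a Haj\l asz-type inequality with leading constant one. As an application, the projected difference quotients of a vector field are bounded from below in terms of the negative part of its symmetric gradient.
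\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Lipschitz truncation replaces a Sobolev map by a Lipschitz map that agrees with it outside a small set. The method goes back to Liu \cite{Liu} and Acerbi and Fusco \cite{AF}, and it is a standard tool in the calculus of variations. For $u\in W^{1,1}_{loc}(\Omega;\R^m)$, where $\Omega\subset\R^d$, we write
\[
g_u=(|Du|-1)_+ .
\]
Throughout, $|Du|$ is the \emph{operator norm}, so that on a convex domain $g_u=0$ precisely when $u$ is $1$-Lipschitz.

Zhang \cite{Zhang} showed that, if $\int g_u$ is small, then $u$ agrees outside a small set with a map whose Lipschitz constant is bounded by a fixed number. That number is larger than one, so the truncation does not preserve the constraint $|Du|\le1$, even approximately. M\"uller \cite{Muller} removed this defect by showing that the constant can be taken to be $1+\eps$ for any $\eps>0$. His theorem allows any compact convex set of matrices in place of the unit ball. It was extended to other differential constraints by Gallenm\"uller \cite{Gal}; see also \cite{Schiffer} for an analogue of Zhang's lemma for differential forms. The constructions in \cite{Muller,Gal} use repeated mollification and give
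\begin{equation}\label{problem}
\Lip v\le1+\eps,\qquad |\{u\ne v\}|\le C\eps^{-\alpha}\int g_u\,dx
\end{equation}
with $\alpha=d+1$. On the other hand, $u$ must be changed on $\{g_u>\eps\}$, and this forces $\alpha\ge1$.

For scalar functions there are additional tools, such as the projection onto a Lipschitz ball; see \cite[Lemma 3.2]{Garding} for a recent use. Applied to each component, they control the rows of $Dv$ and not its operator norm. To our knowledge, the optimal exponent in \eqref{problem} for vector-valued maps has not been determined, and no exponent independent of $d$ is known. Our first result shows that the infimum of the admissible exponents is $1$.

\begin{theorem}[Sharp truncation]\label{main}
Let $\Omega$ be $\R^d$ or a bounded convex open subset of $\R^d$. Let $u\in W^{1,1}_{loc}(\Omega;\R^m)$ and $0<\eps\le1$. Then there is $v:\R^d\to\R^m$ with $\Lip v\le1+\eps$ and
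\begin{equation}\label{main-est}
|\{x\in\Omega:u(x)\neq v(x)\}|\le C\,\frac{\log(2/\eps)}{\eps}\int_\Omega g_u\,dx .
\end{equation}
The constant $C$ depends only on $d$ and, for bounded $\Omega$, on $|\Omega|/(\diam\Omega)^d$.
\end{theorem}

An $L^p$ version follows at once. Apply the theorem to $u/(1+\eps/3)$ with $\eps/2$ in place of $\eps$, and use $(g_u-\eps/3)_+\le(3/\eps)^{p-1}g_u^p$. For every $1\le p<\infty$, this gives a $(1+\eps)$-Lipschitz map $v$ with
\begin{equation}\label{Lp-est}
|\{u\neq v\}|\le C_p\,\frac{\log(2/\eps)}{\eps^p}\int_\Omega g_u^p\,dx .
\end{equation}
The power of $\eps$ cannot be improved, and the Euclidean norm of the target is essential.

\begin{proposition}\label{examples}
Let $\Omega=\R^d$ and $0<\eps\le1/64$.
\begin{itemize}
\item[a)] There is a Lipschitz map $u:\R^d\to\R$ such that $|\{u\ne v\}|\ge(2\eps)^{-p}\int g_u^p>0$ for all $p\ge1$ and all $v$ with $\Lip v\le1+\eps$.
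\item[b)] Let $d\geq2$. There are $m=m(d,\eps)$ and a Lipschitz map $u:\R^d\to\ell_\infty^m$ such that
\[
|\{u\ne v\}|\ge c(d)\,\eps^{-(d+1)/2}\int g_u>0
\]
for all $v$ with $\Lip v\le1+\eps$. Here $|Du|$ and $\Lip v$ refer to the norm of $\ell_\infty^m$.
\end{itemize}
\end{proposition}

Thus an argument that applies to all convex constraints, uniformly in $m$, cannot give \eqref{main-est}.

\subsection{Other main results}
\subsubsection{A pointwise inequality with leading constant one}
Haj\l asz's inequality \cite{Haj} bounds the difference quotients of $u$ by a multiple of the maximal function of $|Du|$. It does not recover the Lipschitz constant when $g_u=0$. The following version does.

\begin{theorem}[Pointwise inequality]\label{pointwise}
There is $p_0=p_0(d)$ with the following property. Let $p_0<p<\infty$, let $\Omega\subset\R^d$ be any convex open set, and let $u\in W^{1,1}_{loc}(\Omega;\R^m)$ with $g_u\in L^p(\Omega)$. Then there is $\psi\ge0$ with $\|\psi\|_{L^p}\le C(d,p)\|g_u\|_{L^p}$ such that
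\[
|u(x)-u(y)|\le\big(1+\psi(x)+\psi(y)\big)|x-y|
\]
for all $x,y$ outside a null set.
\end{theorem}

We will repeatedly use Kirszbraun's theorem \cite{Kir}: a Lipschitz map from a subset of $\R^d$ into $\R^m$ extends to $\R^d$ with the same constant. Extending $u$ from $\{\psi\le\eps/2\}$ shows that, for $p>p_0$, \eqref{Lp-est} holds without the logarithm. By Proposition \ref{examples}, that bound is optimal up to the constant. Our value of $p_0$ is large, of order $d$. We do not know whether the logarithm is needed for $1\le p\le p_0$.

\subsubsection{One-sided estimates for vector fields}
For $u:\Omega\to\R^d$, consider the projected difference quotient
\[
\mathcal D(u)(x,y)=\frac{(u(x)-u(y))\cdot(x-y)}{|x-y|^2},
\]
and let $e^-(u)\ge0$ be the negative part of the least eigenvalue of $\frac12(Du+Du^T)$. On a convex domain, $u$ is monotone, that is $\mathcal D(u)\ge0$, exactly when $e^-(u)=0$. It is classical that the whole symmetric gradient controls the difference quotients of $u$ outside small sets; see \cite{ACD}. A lower bound for $\mathcal D(u)$ requires much less.

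\begin{corollary}[One-sided Korn-type inequalities]\label{korn}
Let $\Omega$ be convex and open, and let $u\in W^{1,1}_{loc}(\Omega;\R^d)$.
\begin{itemize}
\item[a)] If $p_0<p<\infty$ and $e^-(u)\in L^p(\Omega)$, there is $\psi\ge0$ with $\|\psi\|_{L^p}\le C(d,p)\|e^-(u)\|_{L^p}$ such that $\mathcal D(u)(x,y)\ge-\psi(x)-\psi(y)$ for all $x\ne y$ outside a null set.
\item[b)] Let $\Omega$ be bounded, $Du\in L^2(\Omega)$ and $\delta=\|e^-(u)\|_{L^1}>0$. For every $\lambda>0$ there is a Lipschitz field $v$ with $\mathcal D(v)\ge-\lambda$ and
\[
|\{u\ne v\}|\le C(d,\Omega)\,\frac\delta\lambda\,\log\Big(2+\frac{\|Du\|_{L^2}^2}{\lambda\delta}\Big).
\]
\end{itemize}
\end{corollary}

\subsubsection{Methods and related work}
If $|u(x)-u(y)|>(1+\eps)|x-y|$, then the average of $g_u$ over $[x,y]$ exceeds $\eps$. The difficulty is that many such segments may pass through the same small set, as they do in Proposition \ref{examples} b). For Theorem \ref{main}, we match the offending points by an optimal transport whose cost is built from $u$, and we show that the matched segments cannot concentrate.

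Matchings of violating pairs are a standard device in property testing \cite{FLN}. A related cost appears in the self-dual factorization of Ghoussoub and Moameni \cite{GM}. The estimate of interpolated densities through discrete target measures is taken from Santambrogio \cite{San}, and the uniqueness argument is the usual one \cite{GMc}.

Theorem \ref{pointwise} rests on a covering argument for the segments on which a Lipschitz map is almost an isometry, up to scaling. It is a quantitative form of the fact that the maximal sets on which a $1$-Lipschitz map is an isometry are convex and do not cross, for which see Ciosmak \cite{Cio}. The covering sets are modelled on Macbeath regions \cite{ELR} and on sections of convex functions \cite{CG}.

Section \ref{sec-korn} deduces Corollary \ref{korn} from the two theorems. These are proved in Sections \ref{sec-trunc} and \ref{sec-point}, and Section \ref{sec-disc} lists the questions that remain. The appendix contains the proof of Proposition \ref{examples}.

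\section{Proof of the one-sided estimates}\label{sec-korn}

We first set up an approximation that is used in all the proofs. Let $\Omega_n$ be an increasing sequence of bounded convex open sets with $\overline\Omega_n\subset\Omega$ and $\bigcup_n\Omega_n=\Omega$. We take homothetic copies of $\Omega$ if $\Omega$ is bounded, and balls if $\Omega=\R^d$. Let $u_n\in C^1(\overline\Omega_n;\R^m)$ be a mollification of $u$ at a radius smaller than $\min\{1/n,\dist(\Omega_n,\partial\Omega)\}$. Then $u_n\to u$ at every Lebesgue point of $u$. Both $g_u$ and $e^-(u)$ are convex functions of $Du$, so for $1\le p<\infty$ we have
\begin{equation}\label{jensen}
\|g_{u_n}\|_{L^p(\Omega_n)}\le\|g_u\|_{L^p(\Omega)},\qquad \|e^-(u_n)\|_{L^p(\Omega_n)}\le\|e^-(u)\|_{L^p(\Omega)} .
\end{equation}
Auxiliary functions defined on $\Omega_n$ are extended by zero.

\begin{lemma}\label{limit}
Let $1<s<\infty$, and let $\chi_n\ge0$ be bounded in $L^s(\Omega)$. Then there is $\chi\ge0$ such that $\|\chi\|_{L^t}\le\limsup_n\|\chi_n\|_{L^t}$ for $t\in\{1,s\}$, and
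\[
\chi(x)+\chi(y)\ge\liminf_{n\to\infty}\big(\chi_n(x)+\chi_n(y)\big)
\]
for all $x,y$ outside a null set.
\end{lemma}
\begin{proof}
By weak compactness and Mazur's lemma, there are convex combinations $\tilde\chi_k$ of $\{\chi_n:n\ge k\}$ that converge almost everywhere to some $\chi$. We have
\[
\tilde\chi_k(x)+\tilde\chi_k(y)\ge\inf_{n\ge k}\big(\chi_n(x)+\chi_n(y)\big),
\]
which gives the pointwise claim. The norm bounds follow from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{korn}]
For $\tau>0$ put $f(x)=x-\tau u(x)$. Then $|Df|^2\le1+2\tau e^-(u)+\tau^2|Du|^2$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{cayley}
g_f\le\tau e^-(u)+\frac{\tau^2}2|Du|^2,\qquad
\mathcal D(u)(x,y)\ge\frac1\tau\Big(1-\frac{|f(x)-f(y)|}{|x-y|}\Big).
\end{equation}

{\bf Item a).} Apply Theorem \ref{pointwise} on $\Omega_n$ to $x-\tau_nu_n(x)$, where $\tau_n$ is so small that $\tau_n\||Du_n|^2\|_{L^p(\Omega_n)}\le1/n$. Divide the resulting function by $\tau_n$ and call it $\psi_n$. By \eqref{jensen} and \eqref{cayley},
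\[
\mathcal D(u_n)(x,y)\ge-\psi_n(x)-\psi_n(y),\qquad \|\psi_n\|_{L^p}\le C\big(\|e^-(u)\|_{L^p}+1/n\big),
\]
for $x,y\in\Omega_n$ outside a null set. Lemma \ref{limit} concludes the proof.

{\bf Item b).} Take $\tau=\min\{1/\lambda,\ \delta/\|Du\|_{L^2}^2\}$ and $\eps=\tau\lambda$. Then $\int g_f\le2\tau\delta$. Let $\tilde f$ be the truncation of $f$ given by Theorem \ref{main}, and put $v(x)=(x-\tilde f(x))/\tau$. The second inequality in \eqref{cayley} gives $\mathcal D(v)\ge-\lambda$, and \eqref{main-est} gives the bound on $|\{u\ne v\}|$.
\end{proof}

\section{Truncation in $L^1$}\label{sec-trunc}

The proof of Theorem \ref{main} has two ingredients. The first joins two sets on each of which $u$ is already Lipschitz. The second shows that each point of $\Omega$ contributes to at most $C\log(2/\eps)$ dyadic scales. We write $z_t(x,y)=(1-t)x+ty$, and $\mathcal L^d$ denotes Lebesgue measure.

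\subsection{Two lemmas on optimal transport}
In this subsection $0\le L_0<L$, the maps $u_1,u_2:\R^d\to\R^m$ are $L_0$-Lipschitz, and
\[
c(x,y)=L^2|x-y|^2-|u_1(x)-u_2(y)|^2 .
\]
We use the following facts about continuous costs and compactly supported marginals $\mu,\nu$ of equal mass \cite[Theorems 4.1, 5.10 and 5.20]{Vil}.
\begin{itemize}
\item Optimal plans exist, and their supports are $c$-cyclically monotone.
\item There is $\zeta\in C(\supp\nu)$ such that $\varphi(x)=\min_{y\in\supp\nu}(c(x,y)-\zeta(y))$ satisfies $\varphi(x)+\zeta(y)=c(x,y)$ on the support of every optimal plan.
\item Weak limits of optimal plans supported in a fixed compact set are optimal.
\end{itemize}

\begin{lemma}\label{interp}
Let $\mu,\nu\le\mathcal L^d$ be compactly supported nonnegative measures of equal mass. Then the optimal plan $\pi$ for $c$ is unique, and $(z_t)_\#\pi\le2^d\mathcal L^d$ for every $t\in(0,1)$.
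\end{lemma}
\begin{proof}
{\bf Step 1.} We claim that $z_t$ is injective on the support of any optimal plan, whatever its compactly supported marginals. If $(x,y)$ and $(x',y')$ belong to the support, then $c(x,y)+c(x',y')\le c(x,y')+c(x',y)$. Expanding the squares, we get
\[
L^2(x-x')\cdot(y-y')\ge\big(u_1(x)-u_1(x')\big)\cdot\big(u_2(y)-u_2(y')\big)\ge-L_0^2|x-x'|\,|y-y'| .
\]
If $z_t(x,y)=z_t(x',y')$, then $y-y'=-\frac{1-t}t(x-x')$, so the left side equals $-L^2|x-x'||y-y'|$. Since $L>L_0$, this forces $x=x'$ and $y=y'$.

{\bf Step 2.} The function $\varphi$ is locally Lipschitz on $\R^d$. Hence $\varphi$ and $u_1$ are differentiable at $\mu$-almost every $x$. If such an $x$ is paired with $y$ in the support of an optimal plan, then $x$ minimizes $c(\cdot,y)-\varphi$, and so
\[
\nabla\varphi(x)=2L^2(x-y)-2Du_1(x)^T\big(u_1(x)-u_2(y)\big).
\]
The map $y\mapsto L^2y-Du_1(x)^Tu_2(y)$ is injective, because its second term is $L_0^2$-Lipschitz. Thus $x$ determines $y$, and the optimal plan is unique.

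{\bf Step 3.} Let $\nu_n\rightharpoonup\nu$ be finitely supported measures in $\supp\nu$ with the mass of $\nu$. Let $\pi_n$ be optimal between $\mu$ and $\nu_n$. Its support has the form $\bigcup_iK_i\times\{y_i\}$, with $K_i$ compact and the $y_i$ distinct.

The map $z_t$ sends the part of $\pi_n$ on $K_i\times\{y_i\}$ to a measure on $(1-t)K_i+ty_i$ with density at most $(1-t)^{-d}$. These sets are disjoint by Step 1. Therefore $(z_t)_\#\pi_n\le(1-t)^{-d}\mathcal L^d$. By Step 2 we have $\pi_n\rightharpoonup\pi$, so $\pi$ satisfies the same bound. Discretizing $\mu$ instead of $\nu$ gives $(z_t)_\#\pi\le t^{-d}\mathcal L^d$. One of the two constants is at most $2^d$.
\end{proof}

\begin{lemma}\label{join}
Let $X,Y\subset\R^d$ be bounded Borel sets, and let $f\ge0$ be continuous. Suppose that
\begin{equation}\label{line}
\int_0^1f(z_t(x,y))\,dt\ge1\qquad\text{whenever $x\in X$, $y\in Y$ and $c(x,y)<0$.}
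\end{equation}
Then there are Borel sets $X'\subset X$ and $Y'\subset Y$ such that $c\ge0$ on $X'\times Y'$ and
\[
|X\setminus X'|+|Y\setminus Y'|\le2^{d+1}\int_{\conv(X\cup Y)}f\,dx .
\]
\end{lemma}
\begin{proof}
Consider the nonnegative measures on $\overline X\times\overline Y$ whose marginals are at most $1_X\mathcal L^d$ and $1_Y\mathcal L^d$. They form a weakly compact set. Let $\pi$ minimize $\int c\,d\pi$ over this set. The restriction of $\pi$ to $\{c<0\}$ is again a minimizer, so we may assume that $\pi$ is concentrated on $(X\times Y)\cap\{c<0\}$.

Let $a\mathcal L^d$ and $b\mathcal L^d$ be the marginals of $\pi$, and let $|\pi|$ be its mass. Since $\pi$ is optimal between its own marginals, \eqref{line} and Lemma \ref{interp} give
\[
|\pi|\le\int_0^1\!\!\int f\circ z_t\,d\pi\,dt\le2^d\int_{\conv(X\cup Y)}f\,dx .
\]
Define
\[
X'=X\cap\supp\big((1_X-a)\mathcal L^d\big),\qquad Y'=Y\cap\supp\big((1_Y-b)\mathcal L^d\big).
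\]
Then $a=1$ almost everywhere on $X\setminus X'$, so $|X\setminus X'|\le|\pi|$. Likewise $|Y\setminus Y'|\le|\pi|$.

Suppose that $c(x,y)<0$ for some $(x,y)\in X'\times Y'$. Then $c<0$ on a product $U\times V$ of open neighborhoods of $x$ and $y$. Adding to $\pi$ a small positive multiple of $\big(1_U(1_X-a)\mathcal L^d\big)\otimes\big(1_V(1_Y-b)\mathcal L^d\big)$ respects the constraints and lowers the cost. This contradicts minimality.
\end{proof}

\subsection{Separation of scales}
In this subsection $\Omega$ is bounded and convex, $u\in C^1(\overline\Omega;\R^m)$ and $0<\eps\le1$. Constants depend only on $d$ and $\kappa=|\Omega|/(\diam\Omega)^d$. Contracting $\Omega$ toward $x$ shows that
\begin{equation}\label{density}
|\Omega\cap B_s(x)|\ge\kappa s^d\qquad\text{for $x\in\overline\Omega$ and $0<s\le\diam\Omega$.}
\end{equation}
Let $g$ be $g_u$ extended by zero outside $\overline\Omega$, and let $Mg$ be its centered maximal function. The set
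\[
G=\{x\in\overline\Omega:Mg(x)\le\eps\}
\]
is compact, and $|\Omega\setminus G|\le C\eps^{-1}\int g$. We assume that $G$ is nonempty, since otherwise \eqref{main-est} holds for any $v$.

\begin{lemma}\label{scales}
There are $C_0\ge1$ and continuous functions $f_k\ge0$, $k\in\mathbb Z$, such that
\begin{equation}\label{sum}
\sum_k\int_{\R^d}f_k\,dx\le C\log(2/\eps)\int_\Omega g\,dx
\end{equation}
and, for all $x,y\in G$ with $2^{k-1}\le|x-y|\le3\cdot2^k$,
\begin{equation}\label{scale-est}
|u(x)-u(y)|\le|x-y|\Big(1+C_0\eps+C_0\int_0^1f_k(z_t(x,y))\,dt\Big).
\end{equation}
Moreover, for some $k_0\in\mathbb Z$ we have $|u(x)-u(y)|\le(1+C_0\eps)|x-y|$ for all $x,y\in G$ with $|x-y|\le2^{k_0}$.
\end{lemma}
\begin{proof}
Put $\rho_k=6\eps2^k$ and
\[
U_k=\{z:\rho_k<\dist(z,G)\le9\cdot2^k\},\qquad f_k(z)=\fint_{B_{\rho_k}(z)}g1_{U_k}.
\]
Then $\int f_k=\int_{U_k}g$. Each point lies in at most $1+\log_2(3/(2\eps))$ of the sets $U_k$, which proves \eqref{sum}.

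Fix $x,y$ as in \eqref{scale-est}. Let $\ell=|x-y|$ and $A=\Omega\cap B_\ell(x)$, so that $|A|\ge\kappa\ell^d$. For $a\in A$ and $z\in[x,y]$, write $z^a=z+\eps(a-z)\in\overline\Omega$. Note that $|a-z|\le2\ell$. We average over $a\in A$ the inequality
\[
|u(x)-u(y)|\le|u(x)-u(x^a)|+|u(x^a)-u(y^a)|+|u(y^a)-u(y)| .
\]
For $z\in\{x,y\}$ and $0<s\le1$, a change of variables gives
\[
\fint_Ag(z+s(a-z))\,da\le\frac1{\kappa(s\ell)^d}\int_{B_{2s\ell}(z)}g\le C\eps .
\]
Integrating $|Du|\le1+g$ along the segments $[z,z^a]$, we find that the first and third terms have averages at most $C\eps\ell$. For the second term, the same change of variables and $2\eps\ell\le\rho_k\le12\eps\ell$ give
\[
\fint_A|u(x^a)-u(y^a)|\,da\le\ell+C\ell\int_0^1\Big(\fint_{B_{\rho_k}(z_t(x,y))}g\Big)\,dt .
\]

Let $z\in[x,y]$. All points of $B_{\rho_k}(z)$ are within distance $\ell+\rho_k\le9\cdot2^k$ of $G$. Hence either $B_{\rho_k}(z)\subset U_k$, or this ball contains a point within distance $\rho_k$ of $G$. In the second case, $B_{\rho_k}(z)\subset B_{3\rho_k}(\xi)$ for some $\xi\in G$. In both cases,
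\[
\fint_{B_{\rho_k}(z)}g\le f_k(z)+3^d\eps .
\]
This proves \eqref{scale-est}.

Finally, \eqref{density} and the continuity of $g$ on $\overline\Omega$ give $g\le C\eps$ on $G$. By uniform continuity, $g\le(C+1)\eps$ at all points of $\overline\Omega$ sufficiently close to $G$. The last assertion follows after enlarging $C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first work in the setting of the previous subsection. Choose a strictly increasing sequence $(L_k)_{k\ge k_0}$ in $[1+2C_0\eps,\,1+3C_0\eps]$. We construct Borel sets $G=G_{k_0}\supset G_{k_0+1}\supset\cdots$ such that
\begin{equation}\label{induct}
|u(x)-u(y)|\le L_k|x-y|\qquad\text{for $x,y\in G_k$ with $|x-y|\le2^k$,}
\end{equation}
and
\begin{equation}\label{loss}
|G_k\setminus G_{k+1}|\le\frac C\eps\int_{\R^d}f_k\,dx .
\end{equation}
For $k=k_0$, \eqref{induct} is the last assertion of Lemma \ref{scales}.

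Suppose that $G_k$ has been constructed. Partition $\R^d$ into congruent half-open cubes of diameter $2^{k-2}$. Call a pair of cubes $(Q,Q')$ admissible if $2^k<|x-y|\le2^{k+1}$ for some $x\in Q$ and $y\in Q'$. In that case all distances between $Q$ and $Q'$ lie in $[2^{k-1},3\cdot2^k]$. Each point of $\R^d$ belongs to at most $C(d)$ of the sets $\conv(Q\cup Q')$ with $(Q,Q')$ admissible.

For an admissible pair, put $X=G_k\cap Q$ and $Y=G_k\cap Q'$. By \eqref{induct} and Kirszbraun's theorem, $u|_X$ and $u|_Y$ have $L_k$-Lipschitz extensions $u_1$ and $u_2$. We apply Lemma \ref{join} with $L_0=L_k$, $L=L_{k+1}$ and $f=f_k/\eps$. Its hypothesis \eqref{line} follows from \eqref{scale-est}, because $L_{k+1}\ge1+2C_0\eps$.

Let $G_{k+1}$ be obtained from $G_k$ by removing $X\setminus X'$ and $Y\setminus Y'$ for every admissible pair. Then \eqref{induct} holds for $k+1$, and \eqref{loss} follows from the bounded overlap of the convex hulls.

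We stop when $2^k\ge\diam\Omega$, and put $E=\Omega\setminus G_k$. Then $u$ is $(1+3C_0\eps)$-Lipschitz on $\Omega\setminus E$. By \eqref{sum}, \eqref{loss} and the bound on $|\Omega\setminus G|$,
\[
|E|\le C\,\frac{\log(2/\eps)}\eps\int_\Omega g_u\,dx .
\]
Replacing $\eps$ by $\eps/(3C_0)$ proves the theorem in the smooth case.

For general $u$, we may assume that $g_u\in L^1(\Omega)$. Apply the smooth case to the maps $u_n$ of Section \ref{sec-korn}, noting that the sets $\Omega_n$ all have the same $\kappa$. We obtain sets $E_n$ such that $u_n$ is $(1+\eps)$-Lipschitz on $\Omega_n\setminus E_n$. By \eqref{jensen}, $|E_n|$ is bounded by the right side of \eqref{main-est}.

If $x,y$ are Lebesgue points of $u$ with $|u(x)-u(y)|>(1+\eps)|x-y|$, then $1_{E_n}(x)+1_{E_n}(y)\ge1$ for all large $n$. Let $\chi$ be given by Lemma \ref{limit} for $\chi_n=1_{E_n}$ and $s=2$. Then, apart from a null set, $u$ is $(1+\eps)$-Lipschitz on $\{\chi<1/2\}$, and
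\[
|\{\chi\ge1/2\}|\le2\sup_n|E_n| .
\]
Kirszbraun's theorem provides $v$. \qed

\section{Removing the logarithm}\label{sec-point}

We prove Theorem \ref{pointwise} by lowering the Lipschitz constant in small steps. The cost of one step is estimated at all scales simultaneously.

\subsection{An inequality for barycenters}
Let $\Omega$ be bounded, convex and open. Let $w:\Omega\to\R^m$ be $L$-Lipschitz, and let $\sigma>0$. Define
\begin{equation}\label{q}
q(x,y)=\frac{(L^2+\sigma)|x-y|^2-|w(x)-w(y)|^2}\sigma\ \ge\ |x-y|^2 .
\end{equation}
For finitely supported probability measures $\alpha,\beta$ on $\Omega$, write $q[\alpha,\beta]=\iint q\,d\alpha\,d\beta$.

\begin{lemma}\label{bary}
If $\alpha$ and $\beta$ have the same barycenter, then $2q[\alpha,\beta]\le q[\alpha,\alpha]+q[\beta,\beta]$.
\end{lemma}
\begin{proof}
For any map $f$ into a Euclidean space,
\[
\iint|f(x)-f(y)|^2\,d(\alpha-\beta)(x)\,d(\alpha-\beta)(y)=-2\Big|\int f\,d(\alpha-\beta)\Big|^2 .
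\]
The right side vanishes for $f(x)=x$ and is nonpositive for $f=w$. Hence $\iint q\,d(\alpha-\beta)\,d(\alpha-\beta)\ge0$, which is the claim.
\end{proof}

\subsection{A covering estimate}

\begin{proposition}\label{cover}
With $\Omega,w,L,\sigma$ as above, let
\begin{align*}
A&=\{x\in\Omega:|w(x)-w(y)|^2>(L^2-\sigma)|x-y|^2\text{ for some }y\in\Omega\},\\
F&=\{x\in\Omega:|Dw(x)|^2>L^2-80\sigma\}.
\end{align*}
Then $A$ is open and $|A|\le C_1|F|$, where $C_1=2\cdot400^d$.
\end{proposition}
\begin{proof}
Call a pair $P=(a,b)$ of points of $\Omega$ \emph{taut} if $q(a,b)<2|a-b|^2$, and put $r_P=|a-b|$. Then $A$ is the set of endpoints of taut pairs, and it is open by continuity. For a taut pair, define
\[
S_P=\{y\in\Omega:q(y,a)+q(y,b)\le200r_P^2\}.
\]
Let $\mathcal A_P$ be the set of probability measures
\[
\alpha=t_1\delta_a+t_2\delta_b+t_3\delta_y,\qquad y\in S_P,\quad t_1,t_2\ge\tfrac15,\quad 0\le t_3\le\tfrac1{200},
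\]
and let $T_P\subset\Omega$ be the set of their barycenters. The set $T_P$ is $\sigma$-compact. It has nonempty interior, because $S_P$ contains a neighborhood of $a$. For every $\alpha\in\mathcal A_P$,
\begin{equation}\label{var}
q[\alpha,\alpha]\le2t_1t_2\,q(a,b)+2t_3\big(q(y,a)+q(y,b)\big)\le3r_P^2 .
\end{equation}

{\bf Step 1: selection.} Let $P=(a,b)$ and $P'=(a',b')$ be taut. Suppose that $r_{P'}\le2r_P$ and $T_P\cap T_{P'}\ne\emptyset$. Then some $\alpha\in\mathcal A_P$ and $\alpha'\in\mathcal A_{P'}$ have the same barycenter. Since $q\ge0$, Lemma \ref{bary} and \eqref{var} give
\[
\tfrac2{25}\big(q(a',a)+q(a',b)\big)\le2q[\alpha,\alpha']\le15r_P^2 .
\]
Thus $a'\in S_P$, and in the same way $b'\in S_P$.

Now consider the taut pairs with $2^{-j-1}\diam\Omega<r_P\le2^{-j}\diam\Omega$, successively for $j=0,1,\dots$. At each stage, select a maximal collection of them whose sets $T_P$ are disjoint from one another and from those already selected. The selected family $\mathcal F$ is countable. For every taut pair $P'$, the set $T_{P'}$ meets $T_P$ for some $P\in\mathcal F$ with $r_{P'}\le2r_P$. Therefore
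\begin{equation}\label{covered}
A\subset\bigcup_{P\in\mathcal F}S_P .
\end{equation}

{\bf Step 2: density of $F$.} We show that $|S_P|\le C_1|F\cap T_P|$ for each taut pair $P=(a,b)$. Write $r=r_P$. For $y\in S_P$ and $0\le s\le1/2$, put
\[
\xi_s=\xi_s(y)=sa+(1-s)\Big(\frac{199}{400}(a+b)+\frac y{200}\Big)\in T_P .
\]
By \eqref{q} we have $|y-a|^2+|y-b|^2\le200r^2$, so $|y-\frac{a+b}2|\le10r$. Hence $|\xi_0-\frac{a+b}2|\le r/20$, and
\[
|\xi_0-\xi_{1/2}|=\tfrac12|\xi_0-a|\ge\tfrac9{40}r .
\]

Apply Lemma \ref{bary} to $\delta_{\xi_0}$ and to the measure in $\mathcal A_P$ that defines $\xi_0$. By \eqref{var}, we get $\frac{199}{200}q(\xi_0,a)\le3r^2$, so $q(\xi_0,a)\le4r^2$. A second application, to $\delta_{\xi_{1/2}}$ and $\frac12(\delta_{\xi_0}+\delta_a)$, gives
\[
q(\xi_0,\xi_{1/2})\le\tfrac12q(\xi_0,a)\le2r^2\le40|\xi_0-\xi_{1/2}|^2 .
\]
In terms of $w$, this says that
\[
|w(\xi_0)-w(\xi_{1/2})|^2\ge(L^2-39\sigma)|\xi_0-\xi_{1/2}|^2 .
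\]

For fixed $s$, the map $y\mapsto\xi_s(y)$ is a homothety of ratio at least $1/400$. By the theorems of Rademacher and Fubini, for almost every $y\in S_P$ the map $w$ is differentiable at $\xi_s(y)$ for almost every $s$. For such $y$, integration along the segment and Jensen's inequality yield
\[
\fint_0^{1/2}\big(L^2-|Dw(\xi_s)|^2\big)\,ds\le39\sigma .
\]
The integrand is nonnegative. It follows that $\xi_s(y)\in F$ for a set of $s\in[0,1/2]$ of measure at least $1/4$. Integrating over $y$, we obtain
\[
\frac14|S_P|\le\int_0^{1/2}|\{y\in S_P:\xi_s(y)\in F\}|\,ds\le\frac12\,400^d\,|F\cap T_P| .
\]

The sets $T_P$, $P\in\mathcal F$, are disjoint. Summing over $\mathcal F$ and using \eqref{covered} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{pointwise}}
Put $\theta=249/250$ and
\[
p_0=\frac{\log(1+C_1)}{\log(1/\theta)} .
\]
Assume first that $\Omega$ is bounded and $u\in C^1(\overline\Omega;\R^m)$. Choose $\lambda_0>0$ with $\Lip u\le1+\lambda_0$, and let $\lambda_j=\theta^j\lambda_0$. We construct increasing open sets $E_j\subset\Omega$ and maps $w_j$ such that
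\[
\Lip w_j\le1+\lambda_j,\qquad w_j=u\ \text{ on }\Omega\setminus E_j .
\]
We start with $E_0=\emptyset$ and $w_0=u$.

Given $E_j$ and $w_j$, apply Proposition \ref{cover} to $w_j$ with
\[
L=1+\lambda_j,\qquad 80\sigma=L^2-(1+\lambda_j/2)^2=\lambda_j+\tfrac34\lambda_j^2 .
\]
Call the resulting sets $A_j$ and $F_j$, so that $F_j=\{|Dw_j|>1+\lambda_j/2\}$. We have
\[
L^2-(1+\lambda_{j+1})^2\le2(1-\theta)\lambda_j(1+\lambda_j)\le\sigma .
\]
Hence $w_j$ is $(1+\lambda_{j+1})$-Lipschitz on $\Omega\setminus A_j$. Let $w_{j+1}$ be a Kirszbraun extension of this restriction, and put $E_{j+1}=E_j\cup A_j$.

Since $Dw_j=Du$ almost everywhere outside $E_j$, we have $F_j\subset E_j\cup\{g_u>\lambda_j/2\}$ up to a null set. Therefore
\[
|E_{j+1}|\le(1+C_1)|E_j|+C_1|\{g_u>\lambda_j/2\}| .
\]
The sum $\Sigma=\sum_j\lambda_j^p|E_j|$ is finite because $\Omega$ is bounded. Multiplying the last inequality by $\lambda_{j+1}^p$ and summing over $j$ gives
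\[
\Sigma\le\theta^p(1+C_1)\,\Sigma+\frac{2^pC_1}{1-\theta^p}\int_\Omega g_u^p\,dx .
\]
For $p>p_0$ we have $\theta^p(1+C_1)<1$, and so $\Sigma\le C(d,p)\int g_u^p$.

Define $\psi=\lambda_j$ on $E_{j+1}\setminus E_j$, and $\psi=0$ outside $\bigcup_jE_j$. Then $\int\psi^p\le\theta^{-p}\Sigma$. Let $x,y\in\Omega$. If neither point belongs to any $E_j$, then $|u(x)-u(y)|\le|x-y|$. Otherwise, let $j$ be the largest index for which both points lie outside $E_j$. Then $\max\{\psi(x),\psi(y)\}=\lambda_j$, and
\[
|u(x)-u(y)|=|w_j(x)-w_j(y)|\le(1+\lambda_j)|x-y| .
\]
This proves the theorem in the smooth case.

In general, we apply the smooth case to $u_n$ on $\Omega_n$. By \eqref{jensen}, the resulting functions satisfy $\|\psi_n\|_{L^p}\le C(d,p)\|g_u\|_{L^p}$. At distinct Lebesgue points $x,y$ of $u$,
\[
\frac{|u(x)-u(y)|}{|x-y|}\le1+\liminf_{n\to\infty}\big(\psi_n(x)+\psi_n(y)\big).
\]
Lemma \ref{limit} completes the proof. \qed

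\section{Discussions}\label{sec-disc}
For maps between Euclidean spaces, the power of $\eps$ in sharp Lipschitz truncation is the one suggested by Chebyshev's inequality, for every $p\ge1$. The Euclidean structure of the target enters through the expansion of squares in Lemmas \ref{interp} and \ref{bary}, and through Kirszbraun's theorem.

Two questions remain. The first is whether the logarithm in \eqref{main-est} can be removed, and whether Theorem \ref{pointwise} holds for every $p>1$. In our proof the logarithm comes only from the overlap of the sets $U_k$ in Lemma \ref{scales}, and we have no example showing that it is necessary. The second is the best exponent in M\"uller's theorem for a fixed convex set of matrices other than the operator norm ball. Proposition \ref{examples} b) lets $m$ grow as $\eps\to0$, so it does not answer this question.

\appendix
\section{Proof of Proposition \ref{examples}}

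{\bf Item a).} Let $u(x)=(1+2\eps)(1-|x|)_+$. Then $\int g_u^p=(2\eps)^p|B_1|$. If $\Lip v\le1+\eps$, then $u\ne v$ almost everywhere in $B_1$, because $Du=Dv$ almost everywhere on $\{u=v\}$.

{\bf Item b).} Let $\rho=4\sqrt\eps\le1/2$. Let $D$ be the length distance on $\R^d$ for the weight $1+\rho1_{B_\rho}$, so that $|x-y|\le D(x,y)\le2|x-y|$. Choose a $\rho^2/100$-net $a_1,\dots,a_m$ of $\overline B_1$, and put $u_i=D(\cdot,a_i)$. Then $|Du|=\max_i|\nabla u_i|\le1+\rho1_{B_\rho}$ almost everywhere, and hence
\[
\int g_u\,dx\le|B_1|\rho^{d+1}=C(d)\,\eps^{(d+1)/2}.
\]

Let $1/2\le|x|\le1$, and consider a path from $x$ to $-x$. If it meets $B_{\rho/2}$, then it has Euclidean length at least $\rho$ inside $B_\rho$, so its weighted length is at least $2|x|+\rho^2$. If it does not, then it crosses the hyperplane $x^\perp$ at distance at least $\rho/2$ from the origin. Its length is then at least
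\[
2\sqrt{|x|^2+\rho^2/4}\ge2|x|+\rho^2/5 .
\]
Thus $D(x,-x)\ge2|x|+\rho^2/5$. Choosing $a_i$ within distance $\rho^2/100$ of $x$, we get
\[
u_i(-x)-u_i(x)\ge D(x,-x)-2D(x,a_i)\ge2|x|+\frac{4\rho^2}{25}>(1+\eps)\,2|x| .
\]
In particular, $u$ is not $1$-Lipschitz, so $\int g_u>0$. Moreover, any $(1+\eps)$-Lipschitz map differs from $u$ at $x$ or at $-x$. It therefore differs from $u$ on at least half of the annulus $\{1/2\le|x|\le1\}$. \qed

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.
\bibitem{ACD} L. Ambrosio, A. Coscia and G. Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Rational Mech. Anal. 139 (1997), 201--238.
\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Real analysis related to the Monge--Amp\`ere equation}, Trans. Amer. Math. Soc. 348 (1996), 1075--1092.
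\bibitem{Cio} K. J. Ciosmak, \emph{Leaves decompositions in Euclidean spaces}, J. Math. Pures Appl. 154 (2021); arXiv:2108.07193.
\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika 17 (1970), 1--20.
\bibitem{FLN} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, \emph{Monotonicity testing over general poset domains}, Proc. STOC 2002, 474--483.
\bibitem{Gal} D. Gallenm\"uller, \emph{M\"uller--Zhang truncation for general linear constraints with first or second order potential}, arXiv:2008.06849.
\bibitem{GMc} W. Gangbo and R. J. McCann, \emph{The geometry of optimal transportation}, Acta Math. 177 (1996), 113--161.
\bibitem{Garding} \emph{G\aa rding inequalities, uniqueness and full regularity for small data}, preprint, arXiv:2612.29790.
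\bibitem{GM} N. Ghoussoub and A. Moameni, \emph{A self-dual polar factorization for vector fields}, Comm. Pure Appl. Math. 66 (2013), 905--933.
\bibitem{Haj} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.
\bibitem{Kir} M. D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. 22 (1934), 77--108.
\bibitem{Liu} F.-C. Liu, \emph{A Luzin type property of Sobolev functions}, Indiana Univ. Math. J. 26 (1977), 645--651.
\bibitem{Muller} S. M\"uller, \emph{A sharp version of Zhang's theorem on truncating sequences of gradients}, Trans. Amer. Math. Soc. 351 (1999), 4585--4597.
\bibitem{San} F. Santambrogio, \emph{Absolute continuity and summability of transport densities: simpler proofs and new estimates}, Calc. Var. Partial Differential Equations 36 (2009), 343--354.
\bibitem{Schiffer} S. Schiffer, \emph{$L^\infty$-truncation of closed differential forms}, arXiv:2102.07568.
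\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{Zhang} K. Zhang, \emph{A construction of quasiconvex functions with linear growth at infinity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 313--326.
\end{thebibliography}

\end{document}
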